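# A short proof of the Lifting Theorem for quantum linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lifting Theorem of Andruskiewitsch and Schneider presents, by generators and relations, the pointed Hopf algebras with abelian group whose diagram is a quantum linear space. Its laborious part is to show that these presentations do not collapse. We obtain this from a single module $M\otimes H\otimes M^*$, where $H$ is the undeformed Hopf algebra and $M$ is a tensor product of modules in one variable. No overlap ambiguities, Ore extensions, cocycles or Galois objects are needed. The converse is proved without the theorems of Taft–Wilson and Cartier–Kostant. The argument is valid for any field and any abelian group.

## §0. Introduction

Throughout, $k$ is a field and $\Gamma$ is an abelian group. Let $A$ be a Hopf algebra with coradical $A_0=k\Gamma$. Its coradical filtration is defined by
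$$A_d=\Delta^{-1}(A_0\otimes A+A\otimes A_{d-1}),\qquad d\ge1. \tag{0.1}$$
The graded Hopf algebra $\operatorname{gr}A=\bigoplus_d A_d/A_{d-1}$ projects onto $k\Gamma$. The coinvariants of this projection form a braided Hopf algebra $R$, called the *diagram* of $A$, and $\operatorname{gr}A$ is the bosonization $R\#k\Gamma$ [R], [Mj]. The lifting problem asks for all $A$ with a given diagram.

Fix $g_1,\dots,g_\theta\in\Gamma$ and characters $\chi_1,\dots,\chi_\theta:\Gamma\to k^\times$ such that
$$q_i:=\chi_i(g_i)\ \text{ has finite order }N_i>1,\qquad \chi_i(g_j)\chi_j(g_i)=1\quad(i\ne j). \tag{0.2}$$
Let $F=k\langle x_1,\dots,x_\theta\rangle\#k\Gamma$ be the Hopf algebra in which
$$hx_ih^{-1}=\chi_i(h)x_i,\qquad \Delta(h)=h\otimes h,\qquad \Delta(x_i)=x_i\otimes1+g_i\otimes x_i\qquad(h\in\Gamma).$$
It is graded by $\deg h=0$, $\deg x_i=1$. The letter $s$ will denote a subset of $\{1,\dots,\theta\}$ with one or two elements. To each $s$ we attach $r_s\in F$, $\gamma_s\in\Gamma$ and a character $\eta_s$:
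$$
\begin{array}{llll}
s=\{i\}: & r_s=x_i^{N_i}, & \gamma_s=g_i^{N_i}, & \eta_s=\chi_i^{N_i};\\[3pt]
s=\{i,j\},\ i<j: & r_s=x_jx_i-\chi_i(g_j)x_ix_j,\quad & \gamma_s=g_ig_j,\quad & \eta_s=\chi_i\chi_j.
\end{array}
$$
The *quantum linear space* $\mathcal R$ is the braided Hopf algebra $k\langle x_1,\dots,x_\theta\rangle/(r_s:\text{all }s)$, with $x_i$ primitive, of $\Gamma$-degree $g_i$ and of weight $\chi_i$. Its bosonization is
$$H:=\mathcal R\#k\Gamma=F/(r_s:\text{all }s).$$

**Definition.** A family of scalars $\lambda=(\lambda_s)$ is *compatible* if $\lambda_s=0$ whenever $\eta_s\neq1$ or $\gamma_s=1$. For such a family, put
$$\mathcal A(\lambda)=F\big/\big(r_s-\lambda_s(1-\gamma_s):\text{all }s\big).$$

**Lifting Theorem 0.1** (Andruskiewitsch–Schneider).

(a) *For every compatible $\lambda$, the quotient $\mathcal A(\lambda)$ is a pointed Hopf algebra with coradical $k\Gamma$ and diagram $\mathcal R$. It has the basis*
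$$x_1^{n_1}\cdots x_\theta^{n_\theta}h,\qquad 0\le n_i<N_i,\quad h\in\Gamma. \tag{0.3}$$

(b) *Every pointed Hopf algebra with coradical $k\Gamma$ and diagram $\mathcal R$ is isomorphic to $\mathcal A(\lambda)$ for a compatible $\lambda$. If $k$ is algebraically closed, one can take all $\lambda_{\{i\}}$ in $\{0,1\}$.*

For $\Gamma$ finite and $k$ algebraically closed of characteristic $0$, this is the main result of [AS]; see 5.1–5.3 and 5.5 there. The scalars $\mu_i$ and $\lambda_{ij}$ of that article are $\lambda_{\{i\}}$ and $\lambda_{\{i,j\}}$.

The difficulty lies in the linear independence of (0.3). Three approaches to it are known.

1. In [AS] it is derived from the Diamond Lemma, by examining six families of overlaps.
2. Beattie, Dăscălescu and Grünenfelder [BDG] found these Hopf algebras independently, as quotients of iterated Ore extensions. One must then check each skew derivation against the earlier relations, and control the quotient by the power relations.
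3. Masuoka [Ma] showed that they are cocycle deformations of $H$, and explicit cocycles are computed in [ABM]. The general strategy of [AAGMV] uses Hopf–Galois theory to reduce the problem to the non-vanishing of certain algebras, here $F/(r_s-\lambda_s)$. Non-vanishing for finite-dimensional Nichols algebras of diagonal type is proved in [AG].

The present proof rests on one observation. If each $r_s$ acts on an $F$-module $M\ne0$ as the scalar $\lambda_s$, then it acts on $M\otimes H\otimes M^*$ as $\lambda_s(1-\gamma_s)$, and the middle factor separates the monomials (0.3). To build $M$ we treat one parameter at a time. This takes only a cyclic shift, or the identity $\partial t-qt\partial=1$ for the $q$-derivative. Thus the deformed relations are never checked against one another by rewriting, and no deformation theory is invoked.

The ingredients have precedents. The triple tensor product is an elementary version, for modules, of the comultiplication in a cogroupoid of bi-Galois objects [S], [Bi]. The requirement $M\neq0$ is the non-vanishing condition of [AAGMV]. Using one factor per parameter, with the linking parameters first, parallels the product of cocycles in [ABM, §3]. The factors are the usual cyclic and $q$-oscillator representations, combined as in the Jordan–Wigner construction for Clifford algebras. Representations were also used in [GG] to control quadratic liftings. For part (b) we keep the plan of [AS] and replace its two external theorems by a conjugation argument.

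Section 1 collects the properties of the elements $r_s$. Parts (a) and (b) are proved in Sections 2 and 3 respectively, independently of each other.

*Conventions.* We write $(n)_q=1+q+\dots+q^{n-1}$ and denote the antipode by $\mathcal S$. For $\mathbf n=(n_1,\dots,n_\theta)$ we put $x^{\mathbf n}=x_1^{n_1}\cdots x_\theta^{n_\theta}$, $g^{\mathbf n}=g_1^{n_1}\cdots g_\theta^{n_\theta}$ and $|\mathbf n|=\sum n_i$. The $i$-th unit vector is $\mathbf e_i$. The elements (0.3) are called *standard monomials*. An element $u$ has *weight* $\chi$ if $huh^{-1}=\chi(h)u$ for all $h\in\Gamma$.

Apart from bosonization, which enters the statement, we use three textbook facts.

- If $vu=quv$ and $q$ has order $N>1$, then $(u+v)^N=u^N+v^N$ [K, IV.2].
- The coradical filtration is exhaustive, and it is a Hopf algebra filtration when the coradical is a Hopf subalgebra [M, 5.2.2, 5.2.8].
- The lowest term of any coalgebra filtration contains the coradical [M, 5.3.4].

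## §1. The relations of a quantum linear space

The standard monomials form a basis of $H$. Indeed, the relations $x_jx_i=\chi_i(g_j)x_ix_j$, $i<j$, define a twisted monoid algebra of $\mathbb N^\theta$, with basis all the $x^{\mathbf n}$. In it, the ideal generated by the $x_i^{N_i}$ is the span of those $x^{\mathbf n}$ with some $n_i\ge N_i$.

**Lemma 1.1.** *The element $r_s$ has weight $\eta_s$, and*
$$\Delta(r_s)=r_s\otimes1+\gamma_s\otimes r_s,\qquad \mathcal S(r_s)=-\gamma_s^{-1}r_s. \tag{1.1}$$
*Consequently $\mathcal A(\lambda)$ is a quotient Hopf algebra of $F$.*

*Proof.* The weight is clear. For $s=\{i\}$, apply the binomial formula to $u=x_i\otimes1$ and $v=g_i\otimes x_i$. For $s=\{i,j\}$, $i<j$, the mixed terms of $\Delta(r_s)$ are
$$\big(g_jx_i-\chi_i(g_j)x_ig_j\big)\otimes x_j+\big(x_jg_i-\chi_i(g_j)g_ix_j\big)\otimes x_i,$$
and they vanish by (0.2). The formula for $\mathcal S$ follows from the one for $\Delta$. Since $1-\gamma_s$ also satisfies (1.1), so does $r_s-\lambda_s(1-\gamma_s)$. Hence these elements generate a Hopf ideal. ∎

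Next we compare the pairs $(\gamma_s,\eta_s)$ with the pairs $(g_m,\chi_m)$. The computation in (ii) is taken from the proof of [AS, 5.5].

**Lemma 1.2.**

(i) *If $\eta_s=1$ and $m\notin s$, then $\chi_m(\gamma_s)=1$.*

(ii) *$(\gamma_s,\eta_s)\neq(g_m,\chi_m)$ for all $s$ and $m$.*

*Proof.* (i) By (0.2), $\chi_m(\gamma_s)\eta_s(g_m)=1$ for $m\notin s$.

(ii) Suppose that the pairs are equal, so that $q_m=\eta_s(\gamma_s)$. If $s=\{i\}$, then $q_m=q_i^{N_i^2}=1$, which is excluded. If $s=\{i,j\}$, then $m\notin s$, because $g_m=g_ig_j$ and $g_i,g_j\neq1$. Hence $1=\chi_i(g_m)\chi_m(g_i)=q_i^2$, so $q_i=-1$. Likewise $q_j=-1$, and again $q_m=q_iq_j=1$. ∎

## §2. The Hopf algebras $\mathcal A(\lambda)$

Let $\lambda$ be compatible. Tensor products and duals of $F$-modules are formed by means of $\Delta$ and $\mathcal S$.

**Lemma 2.1.** *There is a finite-dimensional $F$-module $M\neq0$ on which every $r_s$ acts as the scalar $\lambda_s$.*

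*Proof.* Fix $s$ with $\lambda_s\ne0$, so that $\eta_s=1$. We first define a module $M_s$ on which $r_s$ acts as $\lambda_s$ and all other $r_{s'}$ act as $0$. Put $i=\min s$, $q=q_i$ and $N=N_i$. On $k[t]$, let $h\cdot t^n=\chi_i(h)^nt^n$, let $x_i$ be multiplication by $t$, and let $x_m$ act as $0$ for $m\notin s$. Then $r_{s'}$ acts as $0$ whenever $s'\not\subseteq s$.

- If $s=\{i\}$, take $M_s=k[t]/(t^N-\lambda_s)$. The ideal is $\Gamma$-stable because $\chi_i^N=1$.

- If $s=\{i,j\}$, then $\chi_j=\chi_i^{-1}$. So (0.2) gives $\chi_i(g_j)=q$ and $q_j=q^{-1}$, whence $N_j=N$. Let $x_j$ act as $\lambda_s\partial$, where $\partial t^n=(n)_qt^{n-1}$. The operator $\partial$ has weight $\chi_j$ and satisfies $\partial t-qt\partial=1$, so $r_s$ acts as $\lambda_s$. As $(N)_q=0$, the ideal $(t^N)$ is a submodule. Take $M_s=k[t]/(t^N)$, on which $x_i^N$ and $x_j^N$ vanish.

In both cases, for any $m\in s$, the group $\Gamma$ acts on $M_s$ through powers of $\chi_m$.

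Now list the sets with $\lambda_s\ne0$ as $s_1,\dots,s_p$, *those with two elements first*, and put
$$M=M_{s_1}\otimes\dots\otimes M_{s_p}$$
(the trivial module if $p=0$). By (1.1), $r_s$ acts on $M$ as $0$ if $\lambda_s=0$. For $s=s_b$ it acts as
$$\underbrace{\gamma_s\otimes\dots\otimes\gamma_s}_{b-1}\otimes\lambda_s\otimes1\otimes\dots\otimes1 .$$
If $a<b$, the chosen order ensures that $s_a$ contains some $m\notin s$. By Lemma 1.2 (i), $\gamma_s$ acts trivially on $M_{s_a}$. So the displayed operator is $\lambda_s$. ∎

**Proposition 2.2.** *The standard monomials form a basis of $\mathcal A(\lambda)$.*

*Proof.* The defining relations allow us to order a word and to lower its exponents, modulo words of smaller degree. Hence each word of degree $\le d$ is a combination of standard monomials of degree $\le d$.

For independence, take $M$ as in Lemma 2.1 and consider the $F$-module
$$W=M\otimes H\otimes M^*,$$
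where $F$ acts on $H$ by left multiplication. On the three factors $r_s$ acts as $\lambda_s$, $0$ and $-\lambda_s\gamma_s$, the last because $\mathcal S(r_s)=-\gamma_s^{-1}r_s$. Therefore it acts on $W$ as
$$r_s\otimes1\otimes1+\gamma_s\otimes r_s\otimes1+\gamma_s\otimes\gamma_s\otimes r_s=\lambda_s\,(1-\gamma_s\otimes\gamma_s\otimes\gamma_s).$$
Thus $W$ is an $\mathcal A(\lambda)$-module.

Choose non-zero $v\in M$ and $f\in M^*$. For a standard monomial $x^{\mathbf n}h$ we have
$$x^{\mathbf n}h\cdot(v\otimes1\otimes f)=g^{\mathbf n}hv\otimes x^{\mathbf n}h\otimes hf+(\text{terms of degree}<|\mathbf n|\text{ in the factor }H).$$
The leading terms are linearly independent, since their outer factors are non-zero and their middle factors run through a basis of $H$. So a non-trivial linear relation among the standard monomials is impossible, as one sees from its part of highest degree. ∎

It remains to identify the coradical filtration. We use the familiar computation which shows that $\mathcal R$ has no primitive elements of degree greater than one; cf. [N], [AS, §3].

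**Corollary 2.3.** *The $d$-th term of the coradical filtration of $\mathcal A(\lambda)$ is spanned by the standard monomials of degree $\le d$, and $\operatorname{gr}\mathcal A(\lambda)\simeq H$ as graded Hopf algebras.*

*Proof.* Write $A=\mathcal A(\lambda)$ and let $A^{(d)}$ be the span in question. It is the image of the part of $F$ of degree $\le d$, so the $A^{(d)}$ form a Hopf algebra filtration. The associated graded Hopf algebra is a quotient of $F$ in which the $r_s$ vanish. By Proposition 2.2 it is $H$. We have to show that $A_d=A^{(d)}$.

For $m\ge1$, the component $\Delta_{1,m-1}:H(m)\to H(1)\otimes H(m-1)$ of the comultiplication is given on standard monomials by
$$x^{\mathbf n}h\longmapsto\sum_{i:\,n_i>0}\chi_i\big(g_1^{n_1}\cdots g_{i-1}^{n_{i-1}}\big)\,(n_i)_{q_i}\;x_ig^{\mathbf n-\mathbf e_i}h\otimes x^{\mathbf n-\mathbf e_i}h .$$
All the coefficients are non-zero, and each basis tensor on the right determines $\mathbf n$ and $h$. So $\Delta_{1,m-1}$ is injective.

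We have $A_0=A^{(0)}$, since $A^{(0)}=k\Gamma$ is cosemisimple and contains the coradical. Assume that $A_{d-1}=A^{(d-1)}$. Then $A^{(d)}\subseteq A_d$ by (0.1). Conversely, let $a\in A^{(m)}\setminus A^{(m-1)}$ with $m>d$. By injectivity, $\Delta(a)$ involves a basis tensor of bidegree $(1,m-1)$. Hence $\Delta(a)\notin A^{(0)}\otimes A+A\otimes A^{(d-1)}$, that is, $a\notin A_d$. ∎

Lemma 1.1, Proposition 2.2 and Corollary 2.3 prove Theorem 0.1 (a).

## §3. Pointed Hopf algebras with diagram $\mathcal R$

Let $A$ be a Hopf algebra with coradical $k\Gamma$ and diagram $\mathcal R$. We identify $\operatorname{gr}A$ with $H$.

This identification necessarily respects the gradings. Indeed, consider the homogeneous components of $x_i$ in $\operatorname{gr}A$. The component of degree $0$ lies in $k\Gamma$ and has weight $\chi_i\ne1$, so it is zero. If $b\in A_d$ represents the component of degree $d\ge2$, then
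$$\Delta(b)\in b\otimes1+g_i\otimes b+\sum_{l=0}^{d-1}A_l\otimes A_{d-1-l}\subseteq A_0\otimes A+A\otimes A_{d-2}.$$
So $b\in A_{d-1}$, and this component is zero too. Thus $x_i\in A_1/A_0$.

**Lemma 3.1.** *Each $x_i$ has a representative $a_i\in A_1$ of weight $\chi_i$ with $\Delta(a_i)=a_i\otimes1+g_i\otimes a_i$.*

*Proof.* Let $b\in A_1$ be any representative of $x_i$. Then
$$a_i=\frac{g_ibg_i^{-1}-b}{q_i-1}$$
is another one. For $h\in\Gamma$, the element $hbh^{-1}-\chi_i(h)b$ lies in $k\Gamma$, so it commutes with $g_i$. This says exactly that $ha_ih^{-1}=\chi_i(h)a_i$.

Since $a_i$ represents $x_i$, the element $w=\Delta(a_i)-a_i\otimes1-g_i\otimes a_i$ lies in $k\Gamma\otimes k\Gamma$. So conjugation by $g_i\otimes g_i$ fixes $w$. It also multiplies $w$ by $q_i\neq1$. Hence $w=0$. ∎

*Proof of Theorem 0.1 (b).* By Lemma 3.1 there is a Hopf algebra map $\varphi:F\to A$ which is the identity on $\Gamma$ and sends $x_i$ to $a_i$. The images of the standard monomials form a basis of $A$, because their classes form a basis of $\operatorname{gr}A$.

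Fix $s$ and put $u=\varphi(r_s)$. By Lemma 1.1, $u$ has weight $\eta_s$ and
$$\Delta(u)=u\otimes1+\gamma_s\otimes u. \tag{3.1}$$
In particular $u\in A_1$, so we may write
$$u=\sum_h c_h\,h+\sum_{m,h}c_{m,h}\,a_mh .$$
Suppose that $c_{m,h}\ne0$. As $\Delta(a_mh)=a_mh\otimes h+g_mh\otimes a_mh$, equation (3.1) forces $h=1$ and $g_m=\gamma_s$. Comparing weights gives $\chi_m=\eta_s$. This contradicts Lemma 1.2 (ii). Hence $u\in k\Gamma$.

The coefficient of $h\otimes h$ in (3.1) now shows that $c_h=0$ for $h\notin\{1,\gamma_s\}$. Since $\varepsilon(u)=0$, we obtain $u=\lambda_s(1-\gamma_s)$ for a scalar $\lambda_s$, which we take to be $0$ if $u=0$. If $u\ne0$, then $\gamma_s\ne1$, and $\eta_s=1$ because $u$ commutes with $\Gamma$. So $\lambda$ is compatible.

Thus $\varphi$ induces a Hopf algebra map $\mathcal A(\lambda)\to A$. It carries the spanning family of standard monomials to a basis, so it is an isomorphism.

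Finally, let $k$ be algebraically closed. Whenever $\lambda_{\{i\}}\neq0$, divide $a_i$ by an $N_i$-th root of $\lambda_{\{i\}}$. This multiplies each $\lambda_s$ by a non-zero scalar, so it preserves compatibility, and afterwards all $\lambda_{\{i\}}$ lie in $\{0,1\}$. ∎
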